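# A short proof of the strong renewal theorem with infinite mean

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caravenna and Doney found the necessary and sufficient condition for the strong renewal theorem when the inter-arrival law has a regularly varying tail of index $-\alpha$, with $0<\alpha<1$. We give a short proof of their result. For high convolution powers $U^{*k}$ of the renewal measure, the local asymptotics follow from the classical local limit theorem by dominated convergence. An exact identity carries them from $U^{*(k+1)}$ down to $U^{*k}$, and the same identity gives necessity. No large deviation estimate or decomposition into big jumps is needed. One argument covers all $\alpha\in(0,1)$, for both arithmetic and non-arithmetic laws.

## 1. The theorem and its history

Let $F$ be a probability on $[0,\infty)$ such that

$$\overline F(x):=F((x,\infty))\sim \frac1{A(x)}\qquad(x\to\infty),\tag{1}$$

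where $A$ is regularly varying with index $\alpha\in(0,1)$. As usual, we take $A:[0,\infty)\to(0,\infty)$ continuous and strictly increasing. If $F$ is arithmetic, let $h$ be its span, the largest number such that $F(h\mathbb Z)=1$. Otherwise fix any $h>0$.

Let $U=\sum_{n\ge0}F^{*n}$ be the renewal measure. The *strong renewal theorem* is the relation

$$U((x-h,x])\sim \frac{\sin\pi\alpha}{\pi}\,h\,\frac{A(x)}x\qquad(x\to\infty).\tag{SRT}$$

Call a nonnegative function $Q(\eta,x)$ *negligible* if

$$\lim_{\eta\downarrow0}\ \limsup_{x\to\infty}\ Q(\eta,x)=0.$$

Put $r(x)=xF((x-h,x])/\overline F(x)$, and define

$$Q_0(\eta,x)=\frac{x}{A(x)}\int_{[(1-\eta)x,\,x]}\frac{A(x-y)^2}{1+x-y}\,F(dy),$$

$$Q_1(\eta,x)=\frac1{A(x)^2}\int_1^{\eta x}\frac{A(s)^2}{s}\,r(x-s)\,ds,$$

$$Q_2(\eta,x)=\frac1{A(x)^2}\int_1^{\eta x}\frac{A(s)^2}{s^2}\left(\int_{x-s}^x r(y)\,dy\right)ds.$$

**Theorem** (Caravenna [3], Doney [9]; see [4]). *Assume (1), with $\alpha\in(0,1)$.*

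- **(a)** *(SRT) holds if and only if $Q_0$ is negligible.*
- **(b)** *$Q_0$ is negligible if and only if $Q_1$ is negligible.*
- **(c)** *If $\alpha>\frac12$, then (SRT) holds with no further assumption.*
- **(d)** *If $Q_2$ is negligible, then so is $Q_1$. The converse holds if $\alpha<\frac12$.*

This contains every assertion of [3, Theorem 1.1]. The constant in (SRT) is misprinted in [3] with an extra factor $\alpha$. The value above is the one given in [4], and our proof computes it. Part (a) is the substance of the theorem, and (b)–(d) are elementary complements.

### Previous work

Part (c) is due to Garsia and Lamperti [11] in the arithmetic case and to Erickson [10] in the non-arithmetic case. For $\alpha\le\frac12$, sufficient conditions were given by Williamson [14], Doney [8], Vatutin and Topchii [13], and Chi [5, 6]. I know of three proofs of the full criterion.

- Caravenna [3] uses a local large deviation bound of Denisov, Dieker and Shneer [7] and classifies paths by their number of big jumps. He then runs a backward induction. Each step splits into four regions, one of which needs a second induction.
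- Doney [9] proves a local large deviation bound by exponential tilting. He then decomposes paths according to their successive largest jumps, with extra arguments when $1/\alpha$ is an integer.
- The joint paper [4] supersedes both and has the simplest proof known to me. It first derives a local large deviation theorem with a constraint on the largest jump, starting from the Fuk–Nagaev inequality. About six further pages then give two lemmas on big jumps and separate proofs of necessity and sufficiency.

All three proofs use the local limit theorem. All three then need path estimates to control the terms $F^{*n}((x-h,x])$ with $n\ll A(x)$.

### What is new

The contribution of this note is the proof. It replaces all of the large deviation and path estimates by the identity

$$z\,U^{*k}(dz)=k\,\big[(yF(dy))*U^{*(k+1)}\big](dz).\tag{2}$$

Evaluate (2) on $(x-h,x]$ and split the integral over $y$ once, at $(1-\eta)x$. The lower part converges, after normalization, to a beta integral. The upper part is bounded by a multiple of $Q_0$. For $k=1$ it also bounds $Q_0$, which gives necessity.

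Several ingredients have precedents. Identity (2) is the classical formula for the derivative of the Laplace transform $(1-\widehat F)^{-k}$. As I recall, Nagaev [12] uses its case $k=1$ for laws satisfying local regularity assumptions. Backward induction on a polynomial weight in $n$ appears in [3, Theorem 6.1], and weighted renewal sums are studied in [8, 9]. The Riemann sum in Lemma 1 is standard. The two-line bound (5), proved below, is essentially [3, Lemma 5.1]. The new observation is that (2) alone performs the induction step and also proves necessity.

We do not treat two-sided random walks, for which see [4].

## 2. Classical tools

We write $f\lesssim g$ if $f\le Cg$ with $C$ depending only on $F$, $A$, $h$ and the integer $k$ below. We write $f\asymp g$ if $f\lesssim g\lesssim f$. Throughout, $\eta\in(0,\frac14]$. Estimates involving $x$ are asserted for all $x$ beyond a threshold that may depend on $\eta$.

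Note that if $Q(\eta,x)\lesssim Q'(2\eta,x+s_0)$ for a fixed $s_0\ge0$, and $Q'$ is negligible, then $Q$ is negligible.

The following textbook facts are the only results we quote.

**Regular variation** [1, §1.5]. Let $\psi$ be regularly varying with index $\rho$, and locally bounded away from $0$ and $\infty$ on $[1,\infty)$.

- *Uniform convergence.* $\psi(tx)/\psi(x)\to t^\rho$ uniformly for $t$ in compact subsets of $(0,\infty)$.
- *Potter's bound.* If $0<\rho<p$, then $\psi(v)/\psi(w)\le C(1+v/w)^p$ for all $v,w\ge1$.
- *Karamata's theorem.* If $\rho>-1$, then $\int_1^x\psi\sim x\psi(x)/(\rho+1)$. If $\rho<-1$, then $\int_x^\infty\psi\sim x\psi(x)/|\rho+1|$.

Fix a continuous function $a:[1,\infty)\to(0,\infty)$ with $a(A(x))=x$ for large $x$. It is regularly varying with index $1/\alpha$.

Let $S_n=X_1+\dots+X_n$, where the $X_i$ are independent with law $F$, and put

$$p_n(x)=\mathbb P(S_n\in(x-h,x]).$$

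By (1), $S_n/a(n)$ converges in law to a positive stable variable $Y$ with $\mathbb E e^{-\lambda Y}=\exp(-\Gamma(1-\alpha)\lambda^\alpha)$. Its density $g$ is bounded and uniformly continuous on $\mathbb R$.

**Local limit theorem** (Gnedenko, Stone; [1, Theorems 8.4.1 and 8.4.2]). *If (1) holds and $F(\{0\})>0$, then*

$$\sup_{x\in\mathbb R}\big|a(n)\,p_n(x)-h\,g(x/a(n))\big|\longrightarrow0\qquad(n\to\infty).\tag{3}$$

The atom at $0$ only serves to exclude periodicity, since it forces any progression $b+v\mathbb Z$ carrying $F$ to equal $v\mathbb Z$. Thus a non-arithmetic $F$ is non-lattice, and Stone's theorem applies. An arithmetic $F$ has lattice span $h$, and Gnedenko's theorem applies at the unique point of $h\mathbb Z$ in $(x-h,x]$.

## 3. Proof of (a)

Replace $F$ by $\frac12(\delta_0+F)$ and $A$ by $2A$. This doubles $U$, because the new walk holds each position of the old one for a geometric time of mean $2$. It changes neither $h$, nor $Q_0$, nor the validity of (SRT). So we may assume $F(\{0\})>0$, and then (3) holds.

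For integers $k\ge1$,

$$U^{*k}=\sum_{n\ge0}w_k(n)F^{*n},\qquad w_k(n)=\binom{n+k-1}{n}\sim\frac{n^{k-1}}{\Gamma(k)}.$$

For $x\ge0$ put

$$u_k(x)=U^{*k}((x-h,x]),\qquad b_k(x)=\frac{A(x)^k}{1+x},\qquad c_k=\frac{h}{\Gamma(k\alpha)\,\Gamma(1-\alpha)^k}.$$

Each $u_k$ is locally bounded, because $\mathbb P(S_n\le x)\le(1-\overline F(x))^n$. By the reflection formula for $\Gamma$, (SRT) says exactly that $u_1\sim c_1b_1$.

### 3.1. High convolution powers

**Lemma 1.** *For every $k\ge1$ we have $\liminf_{x\to\infty}u_k(x)/b_k(x)\ge c_k$. If $k>1+1/\alpha$, then $u_k\sim c_kb_k$.*

*Proof.* For $x\ge h$ we have $u_k(x)=\sum_{n\ge1}w_k(n)p_n(x)$. Write this sum as an integral:

$$\frac{x\,u_k(x)}{A(x)^k}=\int_0^\infty\frac{w_k(n)}{A(x)^{k-1}}\;x\,p_n(x)\,dt,\qquad n=\lceil tA(x)\rceil.\tag{4}$$

For fixed $t>0$ we have $x/a(n)\to t^{-1/\alpha}$ as $x\to\infty$. So by (3) the integrand tends to

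$$\frac{h}{\Gamma(k)}\,t^{k-1-1/\alpha}\,g(t^{-1/\alpha}).$$

By the substitution $z=t^{-1/\alpha}$, the integral of this limit is

$$\frac{h\alpha}{\Gamma(k)}\,\mathbb E\,Y^{-k\alpha}
=\frac{h\alpha}{\Gamma(k)\Gamma(k\alpha)}\int_0^\infty\lambda^{k\alpha-1}e^{-\Gamma(1-\alpha)\lambda^\alpha}\,d\lambda=c_k .$$

Fatou's lemma gives the first claim.

For the second claim we dominate the integrand. By (3), $\sup_zp_j(z)\lesssim1/a(j)$ for all $j\ge1$. Conditioning on $S_m$, with $m=\lfloor n/2\rfloor$, gives

$$p_n(x)\le\mathbb P(S_m\le x)\,\sup_zp_{n-m}(z)\lesssim\frac{(1-\overline F(x))^m}{a(n)}\lesssim\frac{e^{-n\overline F(x)/2}}{a(n)}.\tag{5}$$

Take $x$ so large that $A(x)\ge1$, $a(A(x))=x$ and $A(x)\overline F(x)\ge\frac23$. The function $\psi(v)=v^{k-1}/a(v)$ has index $k-1-1/\alpha\in(0,k)$. By (5) and Potter's bound, the integrand in (4) is

$$\lesssim\frac{\psi(n)}{\psi(A(x))}\,e^{-t/3}\lesssim(2+t)^k\,e^{-t/3}\qquad\text{for all }t>0.$$

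Dominated convergence completes the proof. ∎

### 3.2. The identity

For $n\ge1$ and a bounded Borel set $B$, symmetry gives

$$\mathbb E[S_n;\,S_n\in B]=n\,\mathbb E[X_1;\,S_n\in B]=n\int y\,F^{*(n-1)}(B-y)\,F(dy).$$

Multiply by $w_k(n)$ and sum over $n$, using $n\,w_k(n)=k\,w_{k+1}(n-1)$. This proves (2). For $B=(x-h,x]$ it reads

$$\int_{(x-h,x]}z\,U^{*k}(dz)=k\int_{[0,x]}y\,u_{k+1}(x-y)\,F(dy).$$

The left side lies between $(x-h)u_k(x)$ and $xu_k(x)$. Dividing by $A(x)^k$, we obtain, as $x\to\infty$,

$$(1+o(1))\,\frac{u_k(x)}{b_k(x)}=M_k(\eta,x)+R_k(\eta,x),\tag{6}$$

where

$$M_k(\eta,x)=\frac k{A(x)^k}\int_{[0,(1-\eta)x)}y\,u_{k+1}(x-y)\,F(dy),$$

$$R_k(\eta,x)=\frac k{A(x)^k}\int_{[(1-\eta)x,\,x]}y\,u_{k+1}(x-y)\,F(dy).$$

In $M_k$ the argument of $u_{k+1}$ exceeds $\eta x$, so asymptotic bounds on $u_{k+1}$ apply uniformly there. The next lemma evaluates $M_k$ with $u_{k+1}$ replaced by $c_{k+1}b_{k+1}$.

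**Lemma 2.** *For every $k\ge1$, the limit*

$$m_k(\eta)=\lim_{x\to\infty}\frac{k\,c_{k+1}}{A(x)^k}\int_{[0,(1-\eta)x)}y\,b_{k+1}(x-y)\,F(dy)$$

*exists, and $m_k(\eta)\to c_k$ as $\eta\downarrow0$.*

*Proof.* By Karamata's theorem,

$$\int_{[0,x]}y\,F(dy)=\int_0^x\overline F(y)\,dy-x\overline F(x)\sim\frac{\alpha}{1-\alpha}\,\frac{x}{A(x)}.$$

Let $\mu_x$ be the image of the measure $\frac{A(x)}x\,y\,F(dy)$ under $y\mapsto y/x$. Then $\mu_x([0,t])\to\frac\alpha{1-\alpha}t^{1-\alpha}$ for each $t\ge0$. Hence $\mu_x$ converges weakly on bounded intervals to $\alpha t^{-\alpha}dt$.

The expression in the lemma equals

$$k\,c_{k+1}\int_{[0,1-\eta)}\frac{x\,b_{k+1}((1-t)x)}{A(x)^{k+1}}\,\mu_x(dt).$$

Its integrand tends to $(1-t)^{(k+1)\alpha-1}$ uniformly on $[0,1-\eta]$. Therefore

$$m_k(\eta)=k\alpha\,c_{k+1}\int_0^{1-\eta}t^{-\alpha}(1-t)^{(k+1)\alpha-1}\,dt.$$

As $\eta\downarrow0$, this tends to

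$$k\alpha\,c_{k+1}\,\frac{\Gamma(1-\alpha)\,\Gamma((k+1)\alpha)}{\Gamma(k\alpha+1)}=c_k.\qquad∎$$

### 3.3. Sufficiency

Assume that $Q_0$ is negligible. By Lemma 1, $u_k\sim c_kb_k$ for all large $k$. It therefore suffices to show, for each $k\ge1$, that

$$u_{k+1}\sim c_{k+1}b_{k+1}\quad\Longrightarrow\quad u_k\sim c_kb_k.$$

Suppose that $u_{k+1}\sim c_{k+1}b_{k+1}$. By Lemma 2, $M_k(\eta,x)\to m_k(\eta)$. Since $u_{k+1}$ is locally bounded, we also have

$$u_{k+1}(s)\lesssim b_{k+1}(s)\le A(x)^{k-1}\,b_2(s)\qquad(0\le s\le x).$$

Together with $y\le x$, this gives

$$R_k(\eta,x)\lesssim\frac{x}{A(x)}\int_{[(1-\eta)x,\,x]}b_2(x-y)\,F(dy)=Q_0(\eta,x).$$

Thus $R_k$ is negligible. Letting $x\to\infty$ and then $\eta\downarrow0$ in (6) gives $u_k/b_k\to c_k$. ∎

### 3.4. Necessity

Assume (SRT). The lower bound on $u_2$ in Lemma 1, combined with Lemma 2, gives $\liminf_{x\to\infty}M_1(\eta,x)\ge m_1(\eta)$. By (6) with $k=1$,

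$$\limsup_{x\to\infty}R_1(\eta,x)\le c_1-m_1(\eta).$$

Thus $R_1$ is negligible. The same lower bound on $u_2$ provides a constant $s_0>0$ such that

$$u_2(s+s_0)\ge\frac{c_2}2\,b_2(s+s_0)\ge\frac{c_2}{2(1+s_0)}\,b_2(s)\qquad\text{for all }s\ge0.$$

For large $x$, the range of integration in $R_1(2\eta,x+s_0)$ contains $[(1-\eta)x,x]$. Hence

$$R_1(2\eta,x+s_0)\ge\frac{x/2}{A(x+s_0)}\int_{[(1-\eta)x,\,x]}u_2(x-y+s_0)\,F(dy)\gtrsim Q_0(\eta,x).$$

So $Q_0$ is negligible. This completes the proof of (a). ∎

## 4. Proof of (b), (c) and (d)

In this section $F$ is the original law. No atom at $0$ is needed.

**(b)** For $1\le s\le x/2$ we have $A(s)^2/s\asymp b_2(s)$ and $r(x-s)\asymp xA(x)F((x-s-h,x-s])$. By Tonelli's theorem,

$$Q_1(\eta,x)\asymp\frac x{A(x)}\int\left(\int_{(x-y-h,\;x-y]\,\cap\,[1,\eta x]}b_2(s)\,ds\right)F(dy),\tag{7}$$

and the same holds with $2\eta$ in place of $\eta$. Note also that $b_2(s)\asymp b_2(s')$ whenever $s,s'\ge0$ and $|s-s'|\le h+1$.

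The inner integral in (7) vanishes unless $0\le x-y\le\eta x+h$, and in that case it is $\lesssim b_2(x-y)$. Hence

$$Q_1(\eta,x)\lesssim Q_0(2\eta,x).$$

Conversely, apply (7) to $Q_1(2\eta,x+h+1)$. If $0\le x-y\le\eta x$, the inner integral runs over all of $(x-y+1,\,x-y+1+h]$, so it is $\gtrsim b_2(x-y)$. Hence

$$Q_0(\eta,x)\lesssim Q_1(2\eta,x+h+1).\qquad∎$$

**(c)** If $\alpha>\frac12$, then $b_2$ has positive index, so $\sup_{0\le s\le x}b_2(s)\lesssim b_2(x)$ by Potter's bound. Therefore

$$Q_0(\eta,x)\lesssim A(x)\,F([(1-\eta)x,x])\xrightarrow[x\to\infty]{}(1-\eta)^{-\alpha}-1.$$

Thus $Q_0$ is negligible, and (a) gives (SRT). ∎

**(d)** Put $W(t,T)=\int_{\max(t,1)}^{T}A(s)^2s^{-2}\,ds$. By Tonelli's theorem,

$$Q_2(\eta,x)=\frac1{A(x)^2}\int_0^{\eta x}W(t,\eta x)\,r(x-t)\,dt.$$

For $1\le t\le\eta x$ we have

$$W(t,2\eta x)\ge A(t)^2\int_t^{2t}\frac{ds}{s^2}=\frac{A(t)^2}{2t}.$$

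Hence $Q_1(\eta,x)\le2\,Q_2(2\eta,x)$, which proves the first assertion.

If $\alpha<\frac12$, then $A(s)^2s^{-2}$ has index less than $-1$. Karamata's theorem gives $W(t,\infty)\lesssim A(t+1)^2/(t+1)$ for all $t\ge0$. Substituting $s=t+1$, we obtain

$$Q_2(\eta,x)\lesssim\frac1{A(x)^2}\int_1^{\eta x+1}\frac{A(s)^2}{s}\,r(x+1-s)\,ds\lesssim Q_1(2\eta,x+1).$$

This proves the converse and completes the proof of the theorem. ∎
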